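\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\TopO}{\mathrm{Top/O}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\GTop}{\mathrm{G/Top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Affine Actions on Solvable Lie Groups\\ and the Limits of Smooth Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a solvable by finite group of affine transformations act freely and properly on a simply connected solvable Lie group, with compact quotient. We prove that the quotient is diffeomorphic to an infra-solvmanifold. Baues obtained this for nilpotent Lie groups and for reductive holonomy. We then replace the affine group by any Lie transformation group of a contractible manifold which has finitely many components and whose semisimple quotient has finite centre. The condition on the centre cannot be dropped: we construct two compact Clifford--Klein forms of one aspherical homogeneous space, with virtually polycyclic fundamental group, which are homeomorphic but not diffeomorphic.
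\end{abstract}

\section{Introduction}

A closed aspherical manifold of dimension at least five with virtually polycyclic fundamental group is determined by that group up to homeomorphism \cite{FJ88}. It is not determined up to diffeomorphism, as the exotic tori show. One smooth structure is distinguished, namely that of an infra-solvmanifold: compact infra-solvmanifolds with isomorphic fundamental groups are diffeomorphic \cite{FJ97,Wilking,Baues}. It is natural to ask which geometric structures force a manifold to carry this smooth structure.

Infra-solvmanifolds come from isometric affine actions on solvable Lie groups. The main theorem of Baues \cite[Theorem 1.3]{Baues} goes beyond isometric actions. Let $G$ be a simply connected solvable Lie group, and let a solvable by finite subgroup $\Delta$ of $\Aff(G)=G\rtimes\Aut(G)$ act freely and properly on $G$ with compact quotient. Baues shows that $\Delta\backslash G$ is diffeomorphic to an infra-solvmanifold, provided that
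\begin{itemize}
\item[i)] $G$ is nilpotent, or
\item[ii)] the holonomy of $\Delta$, that is, its image in $\Aut(G)$, lies in a reductive subgroup.
\end{itemize}
In this paper we remove both conditions, and we extend the result to a large class of Lie transformation groups. One might then expect it to hold for every contractible homogeneous space. We show that it does not.

\paragraph{Standard actions}
The identity component of a Lie group $\Delta$ is written $\Delta_0$. Simply connected groups are understood to be connected. Let $\Gamma$ be virtually polycyclic, and let $\Gamma^*$ be its quotient by the maximal finite normal subgroup. Then $\Gamma^*$ is a Zariski-dense subgroup of its \emph{real algebraic hull} $H_\Gamma$. This real algebraic group is characterized by two further properties: its unipotent radical $U_\Gamma$ contains its own centralizer, and $\dim U_\Gamma=\rank\Gamma$ \cite[\S2.2 and Appendix A]{Baues}. Write $H_\Gamma=U_\Gamma\rtimes T$ with $T$ reductive. The action of $\Gamma$ on $H_\Gamma/T=U_\Gamma$ is its \emph{standard action}. For torsion-free $\Gamma$ the quotient is the \emph{standard $\Gamma$-manifold} $M_\Gamma$, a compact infra-solvmanifold.

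\begin{definition}\label{def:cryst}
A smooth action of a Lie group $\Delta$ on a contractible manifold $X$ is \emph{crystallographic} if it is proper, $\Delta\backslash X$ is compact, and $\Delta_0$ acts freely. It is \emph{standard} if, in addition, $\Gamma=\Delta/\Delta_0$ is virtually polycyclic and $\Delta_0\backslash X$ is $\Gamma$-equivariantly diffeomorphic to $U_\Gamma$.
\end{definition}

If a standard action is free, then $\Gamma$ is torsion-free and $\Delta\backslash X$ is diffeomorphic to $M_\Gamma$. The definition also allows orbifold quotients.

\paragraph{Main results}
We first remove conditions i) and ii).

\begin{theorem}\label{thm:affine}
Let $G$ be a simply connected solvable Lie group, and let $\Delta\le\Aff(G)$ be a closed, solvable by finite subgroup whose action on $G$ is crystallographic. Then this action is standard. Moreover, it is smoothly conjugate to an affine action of $\Delta$ on a simply connected nilpotent Lie group, with holonomy in a reductive group.
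\end{theorem}

Thus both conditions can always be arranged by a smooth change of coordinates. From this we derive a result in which the manifold has no group structure and no transitivity is assumed. The \emph{semisimple quotient} of a Lie group $L$ is the quotient of $L_0$ by its solvable radical. It has finite centre if $L$ is linear or if $L_0$ is solvable.

\begin{theorem}\label{thm:lie}
Let $L$ be a Lie group with finitely many components, acting smoothly and effectively on a contractible manifold $X$. Assume that the semisimple quotient of $L$ has finite centre. If $\Delta\le L$ is a closed, solvable by finite subgroup whose action on $X$ is crystallographic, then this action is standard.
\end{theorem}

The linear group $H_\Gamma$ acts effectively on the universal cover of $M_\Gamma$. So we obtain a characterization.

\begin{corollary}\label{cor:char}
A closed aspherical smooth manifold with virtually solvable fundamental group is diffeomorphic to an infra-solvmanifold if and only if its deck group lies in a linear Lie group with finitely many components acting smoothly on the universal cover. In particular, no such Lie group contains the deck group of an exotic torus.
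\end{corollary}

The last theorem shows that there is a real limit to such statements. A \emph{compact Clifford--Klein form} of $L/H$ is a compact quotient by a discrete subgroup of $L$ which acts freely and properly.

\begin{theorem}\label{thm:exotic}
There is a homogeneous space $L/H$ of real linear algebraic groups, diffeomorphic to $(S^1)^9\times\R^{32}$, with two compact Clifford--Klein forms $M_0$ and $M_1$ such that
\begin{itemize}
\item[a)] $M_0$ is an infra-solvmanifold,
\item[b)] $M_1$ is homeomorphic to $M_0$, but is not diffeomorphic to any infra-solvmanifold.
\end{itemize}
Moreover, a closed solvable subgroup of $L$ acts freely and properly on $L/H$ with quotient $Q\#\Sigma$, where $Q$ is a closed flat $9$-manifold and $\Sigma$ is the Kervaire sphere. This quotient is not diffeomorphic to an infra-solvmanifold either.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Theorem \ref{thm:lie} is false without the hypothesis on the centre, even if $L$ acts transitively and $\Delta$ is discrete and acts freely. In particular, smooth rigidity fails for compact Clifford--Klein forms of contractible homogeneous spaces.
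\end{corollary}

Two questions are not settled here. We keep the assumption that $\Delta$ is solvable by finite; for $G=\R^n$, Theorem \ref{thm:affine} without it would contain Auslander's conjecture. Also, we do not know whether $M_1$ can be taken to be an exotic torus.

\paragraph{Historical remarks}
Smooth rigidity of compact solvmanifolds is due to Mostow \cite{Mostow54}. For infra-solvmanifolds it was proved by Farrell and Jones \cite{FJ97} in dimensions other than four, and by Wilking \cite{Wilking} and Baues \cite{Baues} in general. These results cover Theorem \ref{thm:lie} when $L$ is solvable by finite and transitive with compact isotropy; see Kuroki and Yu \cite{KY}. Baues and Kamishima \cite{BK} showed that exotic tori admit no locally homogeneous Riemannian metric, and more generally no metric of large symmetry. Non-compact isotropy has been treated for algebraic actions: by Fried and Goldman \cite{FG} for affine actions on $\R^n$, and by Benoist and Dekimpe \cite{BD} for polynomial actions of bounded degree. There the conjugating maps are even polynomial. In our situation the action is not algebraic, and the Zariski closure of $\Delta$ need not act on the manifold at all (Example \ref{ex:E2}).

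We use the hulls of \cite{Baues} throughout. Proving transitivity by comparing cohomological dimensions is an idea from affine geometry \cite{FG,GH}, also used in \cite{Baues}. The induction in Proposition \ref{prop:conj} is modelled on the uniqueness proof for Seifert constructions \cite{LR}.

Theorem \ref{thm:exotic} is an aspherical counterpart to the exotic biquotient sphere of Gromoll and Meyer \cite{GM}. Its topological ingredients are known: Milnor's plumbing pairing \cite{Milnor}, the Kervaire classes of Brumfiel, Madsen and Milgram \cite{BMM}, and the method of Farrell and Jones \cite{FJ89} for detecting exotic aspherical manifolds. The new step, as far as we know, is the realization of an exotic gluing map by a group action in \S\ref{sec:exotic}.

\paragraph{Plan of the paper}
In \S\ref{sec:prelim} we collect facts on algebraic groups and on orbits of solvable groups. Theorems \ref{thm:affine} and \ref{thm:lie} are proved in \S\ref{sec:standard}, and Theorem \ref{thm:exotic} in \S\ref{sec:exotic}. Appendix \ref{app} contains what we need about the Kervaire sphere.

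\section{Hulls and orbits}\label{sec:prelim}

A real algebraic group is the group of real points of a linear algebraic group defined over $\R$. It has finitely many components, and its image under an algebraic homomorphism is closed in the Lie topology. We use two facts about polycyclic groups. If $J$ is a closed subgroup of a connected solvable Lie group, then $J/J_0$ is polycyclic \cite{Mostow57}. The cohomological dimension of a torsion-free polycyclic group is its rank.

\subsection{Solvable by finite real algebraic groups}

Let $Z$ be a solvable by finite real algebraic group. Its unipotent elements form the unipotent radical $U$. A \emph{$d$-subgroup} is a Zariski-closed subgroup consisting of semisimple elements. For a maximal $d$-subgroup $T$ we have $Z=U\rtimes T$, and all such $T$ are conjugate under $U$ \cite[Proposition 2.1]{Baues}. The action of $Z$ on $Z/T=U$ is affine, with holonomy in the reductive group $T$.

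\begin{lemma}\label{lem:orbits}
Let $Z'$ be a Zariski-closed normal subgroup of $Z$, and put $U'=U\cap Z'$.
\begin{itemize}
\item[a)] We have $Z'=U'\rtimes(Z'\cap T)$.
\item[b)] A connected Lie subgroup $D\le Z'$ which is Zariski-dense in $Z'$ has the same orbits on $Z/T$ as $U'$.
\item[c)] If $\Delta\le Z$ is closed and Zariski-dense, then $\Gamma=\Delta/\Delta_0$ is virtually polycyclic and $\dim U\le\dim\Delta+\rank\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
A maximal $d$-subgroup of $Z'$ lies in a conjugate of $T$. Since $Z'$ is normal, this gives a).

The stabilizer of any point of $Z/T$ is a maximal $d$-subgroup $T^*$. By a), the orbits of $Z'$ and $U'$ agree. The group $R=[D,D]$ is connected and unipotent, hence Zariski-closed. By density, $R$ is normal in $Z'$ and $Z'/R$ is abelian. The image of $D$ in the vector group $Z'/R(Z'\cap T^*)$ is connected and Zariski-dense, so it is everything. Hence $Z'=D\,(Z'\cap T^*)$, which proves b).

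For c), the group $\Gamma$ is virtually polycyclic because $Z_0$ is solvable and has finite index in $Z$. Let $Z'$ be the Zariski closure of $\Delta_0$. Since $U'$ acts freely on $Z/T$, b) gives $\dim U'\le\dim\Delta$. The image of $\Gamma$ in $Z/Z'$ is Zariski-dense. The unipotent radical of the Zariski closure of a linear polycyclic group has dimension at most the rank of that group \cite[Lemma 4.36]{Rag}. So $\dim U/U'\le\rank\Gamma$.
\end{proof}

\subsection{The affine group of a solvable Lie group}\label{ss:aff}

Let $G$ be a simply connected solvable Lie group with nilradical $N$. Let $\pi\colon G\to V=G/N$ be the projection; $V$ is a vector group. Every derivation of a solvable Lie algebra has its image in the nilradical \cite[III.7]{Jacobson}. Since $\Aut(G)$ is a real algebraic group, it therefore acts on $V$ through a finite group $F$. Let $\Aut_V(G)$ be the kernel of this action.

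We recall the properties of the real algebraic hull $H_G$ \cite[\S\S2.2, 2.3]{Baues}. It contains $G$ as a closed, normal, Zariski-dense subgroup. For a maximal torus $T_G$ we have $H_G=G\,T_G$ and $G\cap T_G=\{1\}$. The subgroup $N$ is unipotent and Zariski-closed, and $H_G/N$ is abelian. Finally, the action of $\Aut(G)$ extends to an algebraic action on $H_G$. Thus
\[ \mathcal A=H_G\rtimes\Aut(G) \]
is a real algebraic group in which $\Aff(G)$ is closed and Zariski-dense.

The subgroup $NT_G$ is normal in $\mathcal A$, and $H_G/NT_G=V$. So there is an algebraic homomorphism
\[ \rho\colon\mathcal A\longrightarrow V\rtimes F \]
which extends the action of $\Aff(G)$ on $V$. Put $K=\Aff(G)\cap\ker\rho=N\rtimes\Aut_V(G)$.

\begin{lemma}\label{lem:K}
The group $K$ is Zariski-closed and normal in $\mathcal A$, and it contains every unipotent element of $\ker\rho$. Every $d$-subgroup of $K$ has a fixed point in every fibre of $\pi$.
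\end{lemma}

\begin{proof}
Clearly $K$ is Zariski-closed. It is normalized by the Zariski-dense subgroup $\Aff(G)$, so it is normal. The quotient $(\ker\rho)/K$ is the torus $T_G$, which has no non-trivial unipotent element.

The stabilizer of $g\in G$ in $K$ is the Zariski-closed subgroup $K_g=g\Aut_V(G)g^{-1}$, and $K=N\rtimes K_g$. A $d$-subgroup $T_1\le K$ and its projection to $K_g$ are both maximal $d$-subgroups of $NT_1$. So they are conjugate under $N$, and $T_1$ fixes a point of $Ng$.
\end{proof}

\subsection{Crystallographic subgroups}

Let $\Delta$ act crystallographically on $X$. A group of prime order cannot act freely on a contractible manifold. Hence $\Delta_0$ has no non-trivial compact subgroup, and is contractible. So $\Delta_0\backslash X$ is a contractible manifold on which $\Gamma=\Delta/\Delta_0$ acts properly discontinuously and cocompactly. If $\Gamma$ is virtually polycyclic, passing to a torsion-free polycyclic subgroup of finite index gives
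\begin{equation}\label{eq:dim}
\dim X=\dim\Delta+\rank\Gamma .
\end{equation}

\begin{lemma}\label{lem:trans}
Let a connected solvable Lie group $S$ act smoothly on a contractible manifold $X$. If some closed subgroup $\Delta\le S$ acts crystallographically, then $S$ is transitive.
\end{lemma}

\begin{proof}
The group $\Gamma=\Delta/\Delta_0$ is polycyclic. After passing to a subgroup of finite index it is torsion-free, and then $\Delta$ acts freely.

Let $O=S/S_x$ be any orbit, with its own manifold structure. Write $O=\tilde S/J$, where $\tilde S$ is the universal cover of $S$. Since $\tilde S/J_0$ is contractible, $O$ is aspherical with polycyclic fundamental group $J/J_0$. The action of $\Delta$ on $O$ is free and proper, because $O$ maps continuously and equivariantly to $X$. So $\Delta\backslash O$ is an aspherical manifold whose fundamental group is an extension of $\Gamma$ by $J/J_0$. This group is polycyclic, of rank at least $\rank\Gamma$. Hence $\dim O-\dim\Delta\ge\rank\Gamma$. By \eqref{eq:dim}, $O$ is open. All orbits are open, so there is only one.
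\end{proof}

\section{Standard actions}\label{sec:standard}

In \S\ref{ss:bundle} and \S\ref{ss:conj}, $\Delta\le\Aff(G)$ is as in Theorem \ref{thm:affine}. Let $Z=U\rtimes T$ be its Zariski closure in $\mathcal A$. We shall compare the actions of $\Delta$ on $G$ and on $Z/T$. The difficulty is that $Z$ need not act on $G$.

\begin{example}\label{ex:E2}
Let $G=\mathbb C\rtimes\R$ with product $(z,t)(z',t')=(z+e^{it}z',t+t')$. Let $\Delta\cong\Z^3$ be generated by $(z,t)\mapsto(z,t+2\pi)$ and the maps
\[ (z,t)\longmapsto\bigl(z+b+\tfrac12e^{it}\operatorname{Re}b,\;t\bigr),\qquad b\in\Z[i]. \]
These are products of left and right translations, so they are affine. For each $t$ the real linear map $b\mapsto b+\frac12e^{it}\operatorname{Re}b$ is invertible. So $\Delta$ acts freely and properly with compact quotient. Neither i) nor ii) holds. The Zariski closure of the first generator is a unipotent one-parameter group which is not contained in $\Aff(G)$.
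\end{example}

\subsection{A principal bundle}\label{ss:bundle}

We work with the part of $Z$ that does act on $G$. Put
\[ P=Z\cap\Aff(G),\qquad P_1=Z\cap K,\qquad U_1=U\cap K,\qquad T_1=T\cap K . \]
Then $\Delta\le P$. By Lemmas \ref{lem:orbits} and \ref{lem:K}, we have $P_1=U_1\rtimes T_1$ and $U_1=U\cap\ker\rho$.

\begin{lemma}\label{lem:rho}
The group $\rho(P)\cong P/P_1$ is closed in $V\rtimes F$. The group $\rho(T)$ is finite, and $\rho(U)=V$.
\end{lemma}

\begin{proof}
The product $ZK$ is closed in $\mathcal A$. Since $K\le\Aff(G)$, we have $PK=ZK\cap\Aff(G)$, so $PK$ is closed in $\Aff(G)$. This proves the first claim. The group $\rho(T)$ consists of semisimple elements, so it meets $V$ trivially. The group $\rho(Z)=\rho(U)\rho(T)$ contains $\rho(\Delta)$ and therefore acts cocompactly on $V$. Hence the subspace $\rho(U)$ is all of $V$.
\end{proof}

Let $v_0\in V$ be fixed by $\rho(T)$. By the lemma, $zT\mapsto\rho(z)v_0$ is a $Z$-equivariant principal $U_1$-bundle $Z/T\to V$. We show that $G$ has the same structure.

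\begin{proposition}\label{prop:bundle}
The group $U_1$ acts simply transitively on every fibre of $\pi\colon G\to V$.
\end{proposition}

\begin{proof}
The identity component $W=\rho(P_0)$ of $\rho(P)$ is a subspace of $V$. By Lemma \ref{lem:rho}, the group $\rho(P)/W$ acts properly discontinuously on $V/W$.

Fix $v\in V$, and put $X=\pi^{-1}(v+W)$. This is a contractible manifold on which $P_0$ acts. Its translates under $P$ form a locally finite family of disjoint closed sets. Hence the stabilizer of $X$ in $\Delta$ acts cocompactly on $X$. The stabilizer of $X$ in $P$ has finitely many components, since this is true of $P_1$ and of the stabilizer of $v+W$ in $\rho(P)$. So $\Delta\cap P_0$ acts crystallographically on $X$. By Lemma \ref{lem:trans}, $P_0$ is transitive on $X$.

The group $P_0$ acts on $V$ by translations. So an element of $P_0$ which moves one point of $\pi^{-1}(v)$ to another lies in $P_1$. Thus $P_1=U_1T_1$ is transitive on $\pi^{-1}(v)$. By Lemma \ref{lem:K}, $T_1$ has a fixed point there. Hence $U_1$ is transitive.

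By Lemma \ref{lem:orbits}\,c) and \eqref{eq:dim}, $\dim U\le\dim G$. Therefore
\[ \dim U_1=\dim U-\dim V\le\dim N . \]
So the orbit maps $U_1\to\pi^{-1}(v)$ are coverings. They are bijective, because $U_1$ is connected and the fibre is simply connected.
\end{proof}

\subsection{Rigidity of affine actions}\label{ss:conj}

\begin{proposition}\label{prop:conj}
There is a $P$-equivariant diffeomorphism $G\to Z/T$.
\end{proposition}

\begin{proof}
Let $U_1\ge U_2\ge\dots\ge U_{r}=\{1\}$ be the lower central series of $U_1$. Its terms are normal in $Z$. Put $X_j=Z/U_jT$, so that $X_1=V$ and $X_r=Z/T$. The map $X_{j+1}\to X_j$ is a principal bundle for the vector group $A=U_j/U_{j+1}$, and $Z$ acts on it by affine bundle maps. We construct smooth $P$-equivariant maps $f_j\colon G\to X_j$ over $V$, beginning with $f_1=\pi$.

Suppose that $f_j$ is given. For $v\in V$, let $\mathcal B_v$ be the set of $U_1$-equivariant lifts $\pi^{-1}(v)\to X_{j+1}$ of $f_j$. By Proposition \ref{prop:bundle}, such a lift is determined by its value at one point, and this value can be chosen freely in the appropriate fibre. Since $U_1$ centralizes $A$, the sets $\mathcal B_v$ form a smooth principal $A$-bundle $\mathcal B\to V$. The group $P$ acts on $\mathcal B$ by $\phi\mapsto p\circ\phi\circ p^{-1}$, and $U_1$ acts trivially. We need a smooth $P$-invariant section.

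The group $T_1$ acts on each $\mathcal B_v$ by affine maps. The linear part is the conjugation action on $A$, and does not depend on $v$. Choose a $T_1$-fixed point $x\in\pi^{-1}(v)$. Evaluation at $x$ identifies $\mathcal B_v$, equivariantly, with the fibre of $X_{j+1}$ over $f_j(x)$. On this affine space the reductive group $T_1$ acts algebraically, so it has a fixed point. In a local trivialization of $\mathcal B$, the fixed points of $T_1$ are thus the solutions of a solvable linear system with constant coefficients, whose right-hand side is smooth in $v$. Consequently $\mathcal B^{T_1}=\mathcal B^{P_1}$ is a smooth affine subbundle of $\mathcal B$.

The group $C=P/P_1$ acts on this subbundle. Its action on $V$ is cocompact, and is proper by Lemma \ref{lem:rho}. Choose a left Haar measure on $C$ and a smooth, compactly supported function $\varphi\ge0$ on $V$ with $\int_C\varphi(c^{-1}v)\,dc=1$ for all $v$. If $\sigma$ is any smooth section of $\mathcal B^{P_1}$, the barycentre
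\[ \bar\sigma(v)=\int_C\varphi(c^{-1}v)\;c\cdot\sigma(c^{-1}v)\,dc \]
is a smooth invariant section. It defines $f_{j+1}$.

The last map $f_r$ is a morphism of principal $U_1$-bundles over $V$. So it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Proposition \ref{prop:conj} conjugates the action of $\Delta$ on $G$ to its affine action on $U=Z/T$. This is the second assertion.

By Lemma \ref{lem:orbits}, $\Gamma=\Delta/\Delta_0$ is virtually polycyclic, and $\Delta_0$ has the same orbits on $Z/T$ as the unipotent radical $U'$ of its Zariski closure. Hence $\Delta_0\backslash G$ is $\Gamma$-equivariantly diffeomorphic to $\bar U=U/U'$. By \eqref{eq:dim}, $\dim\bar U=\rank\Gamma$.

The homomorphism $\Gamma\to\Aff(\bar U)$ has finite kernel, since the action is proper. Let $\bar\Gamma$ be its image. The Zariski closure of $\bar\Gamma$ is that of the image of $Z$, so it has the form $H=\bar U\rtimes\bar T$ with $\bar T\le\Aut(\bar U)$ a $d$-subgroup. The centralizer of $\bar U$ in $\Aff(\bar U)$ consists of the right translations, which are unipotent. So $\bar U$ contains its centralizer in $H$. A finite normal subgroup of $\bar\Gamma$ is normal in $H$, hence centralized by $\bar U$, hence trivial. Thus $\bar\Gamma=\Gamma^*$, and $H$ has the properties which characterize $H_\Gamma$. The action on $\bar U=H/\bar T$ is therefore the standard one.
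\end{proof}

\subsection{Lie transformation groups}

Right translations of a Lie group are affine maps. This allows us to absorb an isotropy group into $\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Let $\mathfrak s$ be the Lie algebra of the semisimple quotient of $L$, and let $a\colon L\to\Aut(\mathfrak s)$ be the adjoint action. Its image is open. By the hypothesis on the centre, $\ker a$ has finitely many components, and its identity component is the radical. Let $S$ be the preimage in $L$ of the Zariski closure of $a(\Delta)$. Then $S$ is closed, contains $\Delta$, and has finitely many components, and $S_0$ is solvable. Lemma \ref{lem:trans}, applied to $\Delta\cap S_0$, shows that $S_0$ is transitive on $X$.

Let $H$ be the stabilizer in $S$ of a point $x_0$, and let $p\colon G\to S_0$ be the universal cover. Conjugation by $h\in H$ lifts to an automorphism $c_h$ of $G$. If $c_h$ is trivial, then $h$ centralizes $S_0$ and fixes $x_0$, so $h=1$ by effectiveness. We thus have homomorphisms
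\[ \Aff(G)\;\longleftarrow\;G\rtimes H\;\longrightarrow\;S,\qquad (g,c_h)\;\longleftarrow\;(g,h)\;\longmapsto\;p(g)h, \]
of which the left one is injective and the right one is surjective. The orbit map $o\colon G\to X$, $g\mapsto p(g)x_0$, is equivariant for them.

The kernel $J$ of $G\rtimes H\to S$ consists of the pairs $(g,p(g)^{-1})$ with $p(g)\in H$. Such a pair acts on $G$ as right translation by $g$. So $o$ is a principal $J$-bundle. Since $X$ is simply connected, $J$ is connected.

Let $\hat\Delta\le G\rtimes H$ be the preimage of $\Delta$. It is solvable by finite. It acts crystallographically on $G$, because $J\backslash G=X$ and $\hat\Delta/J=\Delta$. As it acts properly, it embeds as a closed subgroup of $\Aff(G)$. Finally, $\hat\Delta/\hat\Delta_0=\Delta/\Delta_0$ and $\hat\Delta_0\backslash G=\Delta_0\backslash X$. Now apply Theorem \ref{thm:affine}.
\end{proof}

\section{An exotic Clifford--Klein form}\label{sec:exotic}

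We start from a flat manifold $Y$ which compactifies $\R^8$ in such a way that the translations extend. By letting the translations act on a vector bundle over $Y$, we reglue a disc in $Y$ along a homogeneous polynomial map. Such a map can represent any odd diffeomorphism of $S^7$, up to isotopy. We then add coordinates to make the construction homogeneous.

\subsection{A flat manifold}

Let $B=(\R^2\setminus\{0\})^8$, with coordinates $(\xi_j,\eta_j)$ for $1\le j\le8$. Let $D=(\R^*)^8$ and $F=\{\pm1\}^8\le D$. For $t\in D$ put $\chi_j=t_1\cdots t_j$ and $\chi_0=1$. Similarly put $e_j=\eta_1\cdots\eta_j$ and $e_0=1$. Then $t\in D$ and $s\in\R^8$ act on $B$ by
\[ t\colon(\xi_j,\eta_j)\mapsto(\chi_j\xi_j,\;t_j\eta_j),\qquad s\colon(\xi_j,\eta_j)\mapsto(\xi_j+s_je_j,\;\eta_j), \]
and the two actions commute.

Normalizing the eight vectors one after the other shows that $B=D_0\times(S^1)^8$. The group $F$ acts on $(S^1)^8$ by isometries. It acts freely: if $j$ is the first index with $t_j=-1$, then $t$ is the antipodal map on the $j$-th circle. So $D$ acts freely and properly on $B$, and
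\[ Y=B/D=(S^1)^8/F \]
is a closed flat manifold. (It is a real Bott manifold \cite{KaMa}, obtained from $\R P^8$ by blowing up a flag at infinity.) We put $Q=S^1\times Y$.

Define $e=e_8$ and $u=(u_1,\dots,u_8)$, where $u_j=\xi_j\eta_{j+1}\cdots\eta_8$. Then $t$ multiplies both $e$ and $u$ by $\chi_8$, while $s$ fixes $e$ and sends $u$ to $u+es$. The function $x=u/e$ identifies the open set $\{e\ne0\}\subset Y$ with $\R^8$. Let $o\in Y$ be the point $x=0$, and let $\mathbb D\subset Y$ be the disc $|x|\le1$. We note that
\begin{equation}\label{eq:u}
e=0\quad\Longrightarrow\quad u\ne0 .
\end{equation}
Indeed, if $j$ is the largest index with $\eta_j=0$, then $u_j\ne0$.

\subsection{Regluing by a group action}

Let $\Phi=(\Phi_p)_{p\in S^1}$ be a family of homogeneous polynomial maps $\R^8\to\R^8$ of degree $d$, whose coefficients are trigonometric polynomials in $p$. We call $\Phi$ \emph{admissible} if every $\Phi_p$ restricts to a diffeomorphism of $\R^8\setminus\{0\}$.

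Let $E=B\times S^1\times\R^8$, with coordinates $(\xi,\eta,p,w)$. We extend the action of $D\times\R^8$ to $E$. It fixes $p$, and acts on $w$ by
\begin{equation}\label{eq:action}
t\colon w\mapsto\chi_8^{\,d-1}w,\qquad s\colon w\mapsto w+\frac{\Phi_p(u+es)-\Phi_p(u)}{e}.
\end{equation}
The fraction is a polynomial, homogeneous of degree $d-1$ in $(u,e)$. On the dense set $e\neq0$ the formulas say that
\[ y=e^{-d}\bigl(\Phi_p(u)-ew\bigr) \]
is invariant. So they do define an action of $D\times\R^8$.

\begin{proposition}\label{prop:glue}
If $\Phi$ is admissible, then $D\times\R^8$ acts freely and properly on $E$. The quotient $Q_\Phi$ is obtained by gluing $S^1\times\mathbb D$ to $S^1\times(Y\setminus\operatorname{int}\mathbb D)$ along the diffeomorphism
\[ (p,x)\longmapsto\bigl(p,\;\Phi_p(x)/|\Phi_p(x)|\bigr) \]
of $S^1\times S^7$. The second piece is embedded in $Q_\Phi$ by the section $w=0$.
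\end{proposition}

\begin{proof}
The quotient $E/D$ is a vector bundle over $Q$, on which $\R^8$ acts. We cover it by two invariant open sets.

On the set $E'=\{e\ne0\}$ the functions $(p,x,y)$ are coordinates. Here $s$ acts by $x\mapsto x+s$ and fixes $p$ and $y$. So $E'$ is a trivial principal $\R^8$-bundle over $S^1\times\R^8$. The zero section is given by $y=\Phi_p(x)$.

Now consider the zero section over $S^1\times(Y\setminus\{o\})$. By \eqref{eq:u}, we have $u\ne0$ there. The derivative of \eqref{eq:action} with respect to $s$ at $s=0$ is the invertible matrix $\Phi_p'(u)$. So the orbits are transverse to this part of the zero section. If a point has $e\ne0$ and $y\ne0$, exactly one $s$ moves it into this part, since $\Phi_p$ is a bijection of $\R^8\setminus\{0\}$. The same holds if $e=0$, since then $u$ is fixed and $s$ acts by $w\mapsto w+\Phi'_p(u)s$. Therefore the action map
\[ \R^8\times S^1\times(Y\setminus\{o\})\longrightarrow E/D \]
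is an open embedding, and its image $E''$ contains $\{e=0\}$.

Thus the orbit space is the union of $S^1\times(Y\setminus\{o\})$ and $S^1\times\R^8$, glued along $S^1\times(\R^8\setminus\{0\})$ by $(p,x)\mapsto(p,\Phi_p(x))$. Since $|\Phi_p(x)|$ is comparable to $|x|^d$, this is a compact Hausdorff manifold. The action is locally trivial over it, and hence free and proper. Finally, cut along $|x|=1$ and identify the star-shaped discs $\Phi_p(\mathbb D)$ radially with $\mathbb D$.
\end{proof}

\begin{corollary}\label{cor:two}
There are admissible families $\Phi^0$ and $\Phi^1$ of the same degree, with diffeomorphisms $Q_{\Phi^0}\cong Q$ and $Q_{\Phi^1}\cong Q\#\Sigma$ which are the identity on $S^1\times(Y\setminus2\mathbb D)$.
\end{corollary}

\begin{proof}
Let $\psi_p$ be the family of odd diffeomorphisms of $S^7$ given by Lemma \ref{lem:odd}. Approximate $(p,x)\mapsto\psi_p(x)$ in the $C^1$ topology by a polynomial map in $\cos p$, $\sin p$ and $x$. Its odd part in $x$ is an equally good approximation. Multiply the homogeneous components of the odd part by suitable powers of $|x|^2$. This gives a family $\Phi^1$, homogeneous of some odd degree $d$, with the same restriction to $S^7$.

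If the approximation is close enough, then $\Phi^1$ is admissible, and its gluing map is isotopic to $\Psi(p,x)=(p,\psi_p(x))$. The diffeomorphism $\Psi$ is supported in a disc and represents $\Sigma$. Regluing along it therefore produces $Q\#\Sigma$. For $\Phi^0$ take $\Phi^0_p(x)=|x|^{d-1}x$, whose gluing map is the identity.
\end{proof}

\subsection{The homogeneous space}

Let $X=E\times\R^8\times\R^8$, with new coordinates $z$ and $v$. So $X\cong(S^1)^9\times\R^{32}$. Define a solvable Lie group
\[ \Delta=\bigl((\R^8\times\R^8)\rtimes D\bigr)\times\R^8, \]
where $t\in D$ acts on $(n,m)\in\R^8\times\R^8$ by $(n_j,m_j)\mapsto(\chi_{j-1}n_j,\chi_{j-1}^{-1}m_j)$. For admissible $\Phi$, let $\Delta$ act on $E$ through its quotient $D\times\R^8$, and on the new coordinates by
\begin{align*}
(n,m)&\colon\ (z_j,v_j)\mapsto(z_j+n_j,\;v_j+m_j),\\
t&\colon\ (z_j,v_j)\mapsto(\chi_{j-1}z_j,\;\chi_{j-1}^{-1}v_j),\\
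s&\colon\ (z_j,v_j)\mapsto(z_j-s_je_{j-1},\;v_j).
\end{align*}
This is an action, because $t$ multiplies $e_{j-1}$ by $\chi_{j-1}$. The normal subgroup $\R^8\times\R^8$ acts freely and properly, with quotient $E$. By Proposition \ref{prop:glue}, $X\to Q_\Phi$ is a principal $\Delta$-bundle.

\begin{lemma}\label{lem:L}
There is a real linear algebraic group $L$, acting effectively, algebraically and transitively on $X$, which contains the transformations of $\Delta$ for both $\Phi^0$ and $\Phi^1$.
\end{lemma}

\begin{proof}
Replace the coordinate $\xi_j$ by $a_j=\xi_j+z_j\eta_j$. The vector $\zeta_j=(a_j,\eta_j)$ again ranges over $\R^2\setminus\{0\}$. Now $s$ fixes $\zeta_j$, while $n$ and $t$ act on it linearly:
\[ n\colon\zeta_j\mapsto(a_j+n_j\eta_j,\;\eta_j),\qquad t\colon\zeta_j\mapsto(\chi_ja_j,\;t_j\eta_j). \]
Fix a large integer $k$. Let $L$ consist of all transformations
\begin{gather*}
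\zeta_j\mapsto g_j\zeta_j,\qquad p\mapsto p+c,\qquad v_j\mapsto\alpha_jv_j+\alpha_j',\\
z_j\mapsto\beta_jz_j+f_j(\zeta),\qquad w\mapsto\gamma w+h(p,\zeta,z)
\end{gather*}
with the following data. We have $g_j\in\GL_2(\R)$, $c\in S^1$, $\alpha_j'\in\R$ and $\alpha_j,\beta_j,\gamma\in\R^*$. Each $f_j$ is a polynomial of degree at most $8$. The map $h$ is a polynomial in $(\zeta,z)$ of weighted degree at most $k$, where $\zeta$ has weight $1$ and $z$ has weight $8$; its coefficients are trigonometric polynomials in $p$ of degree at most $k$.

These degree bounds are preserved under composition and inversion. So $L$ is a real linear algebraic group: a semidirect product of $\GL_2(\R)^8\times\operatorname{SO}(2)\times(\R^*)^{17}$ with a unipotent group. It is clearly transitive. Since $u$ and $e$ are polynomials in $(\zeta,z)$, it contains both actions of $\Delta$ when $k$ is large.
\end{proof}

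Both actions of $\Delta$ are free and proper, so both copies of $\Delta$ are closed in $L$.

The coordinates $v$ were added so that $\Delta$ has a lattice. Let $\lambda=(3+\sqrt5)/2$, whose Galois conjugate is $\lambda'=\lambda^{-1}$. The lattice $\Lambda=\{(b,b'):b\in\Z[\lambda]\}$ in $\R^2$ is invariant under $\pm\operatorname{diag}(\lambda,\lambda^{-1})$. Taking one copy of $\Lambda$ in each plane $(n_j,m_j)$, we obtain a cocompact lattice
\[ \Pi=\bigl(\Lambda^8\rtimes\{\pm\lambda^{\Z}\}^8\bigr)\times\Z^8\;\le\;\Delta . \]
It is polycyclic and contains $F$.

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
Write $X=L/H$. For $i=0,1$ let $M_i=\Pi\backslash X$, where $\Pi$ acts by means of $\Phi^i$. These are compact Clifford--Klein forms of $L/H$. Put $Q_i=Q_{\Phi^i}$.

We have $\Delta=\Delta_0\rtimes F$ with $\Delta_0$ contractible. So the principal $\Delta$-bundle $X\to Q_i$ reduces to the $F$-covering $\hat Q_i=\Delta_0\backslash X\to Q_i$. That is, $X\cong\Delta\times_F\hat Q_i$, and
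\begin{equation}\label{eq:M}
M_i\cong(\Pi\backslash\Delta)\times_F\hat Q_i .
\end{equation}
Over $S^1\times(Y\setminus2\mathbb D)$, the section $w=0$ identifies $\hat Q_i$ with the restriction of the covering $(S^1)^9\to Q$. This subset carries the fundamental group of $Q_i$, being the complement of a tubular neighbourhood of a circle. So under the diffeomorphisms of Corollary \ref{cor:two}, $\hat Q_0$ is the covering $(S^1)^9\to Q$, and $\hat Q_1$ is its pull-back to $Q\#\Sigma$.

In particular $M_0\cong\Pi\backslash(\Delta_0\times(S^1)^9)$. Here $\Pi$ acts on $\Delta_0$ by affine maps with holonomy in $F$, and on the torus by isometries through $F$. So the deck group of $M_0$ is a discrete group of affine maps of the simply connected solvable group $\Delta_0\times\R^9$, with finite holonomy. This proves a).

By \eqref{eq:M}, $M_0\to Q$ is a smooth fibre bundle, and $M_1$ is its pull-back to $Q\#\Sigma$. Since $F\le\Pi$, the identity coset in $\Pi\backslash\Delta$ is fixed by $F$ and defines a section. Proposition \ref{prop:detect} now gives b). The same proposition, applied to the identity map of $Q$, gives the assertion about $\Delta\backslash X=Q\#\Sigma$.
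\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Let $\tilde L$ be the group of all lifts of elements of $L$ to the universal cover $\tilde X\cong\R^{41}$. The rotations of the vectors $\zeta_j$ and of $p$ are loops in $L$ which generate $\pi_1(X)$. So the deck group of $\tilde X\to X$ lies in $\tilde L_0$, and $\tilde L$ has finitely many components. It acts effectively and transitively. The deck groups of $M_0$ and $M_1$ are discrete, virtually polycyclic subgroups of $\tilde L$. The second one acts freely and crystallographically, and by Theorem \ref{thm:exotic} its action is not standard.
\end{proof}

\appendix
\section{The Kervaire sphere}\label{app}

The Kervaire sphere $\Sigma$ is the boundary of the plumbing of two copies of the tangent disc bundle of $S^5$. It generates the subgroup $bP_{10}\cong\Z/2$ of the group $\Theta_9$ of homotopy spheres \cite{KM}. In particular, orientations will play no role.

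\subsection{An odd representative}

A compactly supported diffeomorphism of an open $8$-disc extends to $S^8$ and defines a twisted $9$-sphere. We say that it \emph{represents} this sphere. Regluing a $9$-manifold along a hypersurface, by such a diffeomorphism of a disc in the hypersurface, has the effect of a connected sum with the twisted sphere.

\begin{lemma}\label{lem:odd}
There is a smooth family $(\psi_p)_{p\in S^1}$ of diffeomorphisms of $S^7$ with $\psi_p(-x)=-\psi_p(x)$, such that $\Psi(p,x)=(p,\psi_p(x))$ has compact support in an open disc in $S^1\times S^7$ and represents $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathbb H$ denote the quaternions. Choose a smooth function $\theta$ on $[0,\infty)$, equal to $\pi$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $\alpha\colon\mathbb H\to S^3$ by
\[ \alpha(x)=\exp\bigl(\theta(|x|)\,x\mathbf i\bar x/|x|^2\bigr)\cdot\exp\bigl(-\theta(|x|)\,\mathbf i\bigr). \]
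Then $\alpha$ is smooth and even, and $\alpha(x)=1$ unless $1<|x|<2$.

View $\alpha$ as a map on $S^4=\mathbb H\cup\{\infty\}$. The second factor is null-homotopic, and the first is the suspension of the Hopf map. So $\alpha$ generates $\pi_4(\operatorname{SU}(2))=\Z/2$. Since $\pi_4(\operatorname{SU}(3))=0$, it is the clutching function of $\operatorname{SU}(3)\to S^5$. Hence its composite with $\operatorname{SU}(2)\le\operatorname{SO}(4)\le\operatorname{SO}(5)$ is the clutching function of the tangent bundle of $S^5$.

On $\mathbb H^2=\R^8$ put
\[ f(x,y)=(x,\alpha(x)y),\qquad g(x,y)=(\alpha(y)x,y),\qquad c=f^{-1}g^{-1}fg . \]
These maps are odd and preserve $|x|$ and $|y|$. The commutator $c$ is the identity unless both $|x|$ and $|y|$ lie in $(1,2)$.

Following Milnor \cite{Milnor}, we check that $c$ represents $\Sigma$. Both $f$ and $g$ extend to $S^4\times S^4$. Moreover $f$ extends over $S^4\times\mathbb D^5$ and $g$ over $\mathbb D^5\times S^4$, acting orthogonally on the disc. The plumbing arises from $\mathbb D^5\times\mathbb D^5$ by attaching two handles along these extensions. So its boundary is obtained by gluing $\mathbb D^5\times S^4$ to $S^4\times\mathbb D^5$ along $g^{-1}f$. The result is unchanged if we compose the gluing map with $g$ on the right and with $f^{-1}$ on the left. The gluing map then becomes $c$. Since the identity map gives $S^9$, the diffeomorphism $c$ represents $\Sigma$.

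In polar coordinates, $c$ is a level-preserving diffeomorphism of $(0,\infty)\times S^7$. Its support is compact and misses the ray through $(1,0)\in\mathbb H^2$. The complement of this ray is an open disc. Identify $(0,\infty)$ with the complement of a point in $S^1$, and extend $c$ by the identity to obtain $\Psi$.
\end{proof}

\subsection{Detecting the smooth structure}

We use three known results.
\begin{itemize}
\item[(1)] \emph{Smoothing theory} \cite[Essays IV, V]{KS}. Let $h\colon M'\to M$ be a homeomorphism of closed smooth manifolds of dimension at least five. It determines a class $\vartheta(h)\in[M,\TopO]$, which is trivial if the induced smoothing of $M$ is concordant to the given one. The classification has a relative form, and is compatible with open embeddings and with products by smooth manifolds. It identifies $\Theta_9$ with $\pi_9(\TopO)$.
\item[(2)] \emph{Kervaire classes} \cite{BMM}; see also \cite{MM}. If $4i$ is not a power of two, there is a class in $H^{4i-2}(\GTop;\Z/2)$ which is non-zero on the generator of $\pi_{4i-2}(\GTop)=\Z/2$ and whose pull-back to $\GO$ vanishes. (One may equally say that it vanishes on $\mathrm{SG}$, since the mod $2$ cohomology of $\GO$ injects into that of $\mathrm{SG}$.)
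\item[(3)] \emph{Topological rigidity} \cite{FJ88}. Let $M$ be a closed aspherical manifold of dimension at least five with virtually polycyclic fundamental group. A self-homotopy equivalence of $M\times[0,1]$ which is a homeomorphism on the boundary is homotopic, relative to the boundary, to a homeomorphism.
\end{itemize}
The next lemma is a formal consequence of (2). For the related splitting of the ninth Postnikov section of $\mathrm{PL/O}$, due to Jahren, see \cite[\S2]{BKM}.

\begin{lemma}\label{lem:kappa}
There is a class $\kappa\in H^9(\TopO;\Z/2)$ which is non-zero on $\Sigma\in\pi_9(\TopO)$.
\end{lemma}

\begin{proof}
Consider the fibration $\TopO\to\GO\to\GTop$. Its boundary map sends the generator $\gamma$ of $\pi_{10}(\GTop)$ to $\Sigma$. Replace the projection by an inclusion. By (2) with $i=3$, there is a class $\bar\kappa\in H^{10}(\GTop,\GO;\Z/2)$ which is non-zero on the image of $\gamma$. The natural map of pairs
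\[ (\operatorname{Cone}(\TopO),\TopO)\longrightarrow(\GTop,\GO) \]
induces the isomorphism $\pi_9(\TopO)\cong\pi_{10}(\GTop,\GO)$. Under it, $\Sigma$ corresponds to the image of $\gamma$. So the pull-back of $\bar\kappa$ gives the required class.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $M$ be a compact infra-solvmanifold, and let $M\to Q$ be a smooth fibre bundle with a section, over a closed connected $9$-manifold. Let $M'$ be its pull-back to $Q\#\Sigma$. Then $M'$ is homeomorphic to $M$, but is not diffeomorphic to any infra-solvmanifold.
\end{proposition}

\begin{proof}
The usual homeomorphism $Q\#\Sigma\to Q$ is the identity outside a disc. Trivialize the bundle over this disc, and let $h\colon M'\to M$ be the induced homeomorphism. Over the disc, $h$ is a product with the identity of the fibre. By (1), $\vartheta(h)$ is the composite
\[ M\longrightarrow Q\longrightarrow S^9\stackrel{\Sigma}{\longrightarrow}\TopO, \]
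where the middle map collapses the complement of the disc. The class $\kappa$ pulls back to the generator of $H^9(Q;\Z/2)$. Because of the section, its pull-back to $M$ is non-zero. So $\vartheta(h)$ is non-trivial.

Suppose that $M'$ is diffeomorphic to an infra-solvmanifold. Every isomorphism between the fundamental groups of compact infra-solvmanifolds is induced by a diffeomorphism \cite[Theorems 1.2 and 1.4]{Baues}. So $h$ is homotopic to a diffeomorphism $\phi$. By (3), some homeomorphism of $M\times[0,1]$ restricts to the identity at one end and to $h\phi^{-1}$ at the other. It carries the product smoothing to a concordance between the given smoothing of $M$ and the one induced by $h$. Then $\vartheta(h)$ is trivial, a contradiction.
\end{proof}

\end{document}
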